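\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\CH}{\check{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Factors and orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which minimal systems are factors of a minimal Cantor system with a prescribed orbit equivalence invariant. For a free minimal action of an amenable group on an arbitrary compact metric space, we characterize the simple dimension groups that are reduced dimension groups of its minimal Cantor extensions. The extension can always be taken almost one-to-one. For $\ZZ^d$-actions the only obstructions come from the ergodic measures and from the top \v{C}ech cohomology of the suspension. For $\ZZ$-actions we also characterize the almost one-to-one extensions up to strong orbit equivalence, and here the torsion of the second cohomology group gives a further obstruction. As an application, the groups of continuous eigenvalues of the $\ZZ^d$-systems in an orbit equivalence class are described by a condition on determinants.
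\end{abstract}

\maketitle

\section{Introduction}

Orbit equivalence keeps of a group action only the partition of the space into orbits. In ergodic theory very little survives: all free ergodic probability measure preserving actions of countably infinite amenable groups are equivalent \cite{Dye,OW}. On the Cantor set there are many classes. Giordano, Putnam and Skau \cite{GPS} proved that a minimal Cantor $\ZZ$-system $X$ is classified up to strong orbit equivalence by its dimension group $K^0(X)$, and up to orbit equivalence by the reduced group $K^0(X)/\Inf$. With Matui they extended the second statement to $\ZZ^d$-actions \cite{GMPS}.

One then wants to know which dynamics a given class contains. The entropy is not constrained \cite{BH,Sug03}, and the measure theoretic structure hardly is \cite{Ormes}. Continuous eigenvalues behave differently. They belong to the group $I(X)$ of the real numbers that are values of every trace of $K^0(X)$ \cite{IO}. Cortez, Durand and Petite \cite{CDP} found a torsion restriction on them, which was sharpened by Giordano, Handelman and Hosseini \cite{GHH}, and they raised the problem of which groups of eigenvalues can be realized in a class.

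An eigenfunction is a factor map onto a rotation, so this is one case of a general question: \emph{given a minimal system $Y$, which orbit equivalence classes contain an extension of $Y$?} When $Y$ is a Cantor $\ZZ$-system, Sugisaki \cite{Sug11} described the dimension groups of its almost one-to-one extensions in terms of embeddings of $K^0(Y)$; see also \cite{GPS01,GH}. A connected space $Y$ must first be cut into pieces. The usual zero-dimensional extensions \cite{DH,KS} give no arithmetic control on the measures of the pieces and of the intersections of their translates, and these measures are what the invariant records. The difficulty is already present for rotations of the two-torus \cite[Section 5]{CDP}, for which a family of examples was obtained in \cite{DFM}.

In this paper we answer the question for arbitrary compact metric spaces. Let $H(Y)$ be the group of the classes that all zero-dimensional extensions of $Y$ have in common: an element is a family $h=(h_Z)$, with $h_Z\in K^0(Z)$ for each such extension $Z$, which is compatible with all maps between extensions. It has a well defined integral $\langle h,\mu\rangle$ with respect to each invariant measure $\mu\in\M(Y)$. For $\Gamma=\ZZ^d$, each \v{C}ech class of degree $d$ of the suspension $\Omega_Y$ defines such a family. We write $\Tr(G)$ for the simplex of traces of a dimension group $G$.

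\begin{theorem}\label{theo:oe}
Let $Y$ be a free minimal action of a countably infinite amenable group $\Gamma$ on a compact metric space. Let $G$ be a simple dimension group with order unit and without non-zero infinitesimals, and let $p:\Tr(G)\to\M(Y)$ be continuous and affine. The following are equivalent.
\begin{enumerate}
\item There are a minimal Cantor $\Gamma$-system $X$, a factor map $\pi:X\to Y$ and an isomorphism $K^0(X)/\Inf\simeq G$ which identifies $\pi_*:\M(X)\to\M(Y)$ with $p$.
\item The same holds with $\pi$ almost one-to-one.
\item The map $p$ is onto, it sends extreme traces to ergodic measures, and for every $h\in H(Y)$ there is $g\in G$ with $\tau(g)=\langle h,p(\tau)\rangle$ for all $\tau\in\Tr(G)$.
\end{enumerate}
If $\Gamma=\ZZ^d$, then $H(Y)$ can be replaced in {\rm (3)} by $\CH^d(\Omega_Y;\ZZ)$.
\end{theorem}

For $\ZZ^d$-actions this describes all the orbit equivalence classes that contain an extension of $Y$. For other groups it describes the values of the invariant $K^0(X)/\Inf$, which we do not claim to be complete. For $\ZZ$-actions we can prescribe the whole dimension group.

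\begin{theorem}\label{theo:soe}
Let $Y$ be an infinite minimal $\ZZ$-system on a compact metric space and let $G$ be a simple dimension group with order unit. Let $\theta:\CH^1(\Omega_Y;\ZZ)\to G$ be a unit preserving homomorphism and $p:\Tr(G)\to\M(Y)$ a continuous affine map, with $\tau(\theta(h))=\langle h,p(\tau)\rangle$ for all $h$ and $\tau$. There are a minimal Cantor system $X$, an almost one-to-one factor map $\pi:X\to Y$ and an isomorphism $K^0(X)\simeq G$ identifying $(\pi^*,\pi_*)$ with $(\theta,p)$ if and only if
\begin{enumerate}
\item $p$ is onto and sends extreme traces to ergodic measures;
\item $\theta$ is injective and $\operatorname{coker}\theta$ is torsion free;
\item the torsion subgroup of $\CH^2(\Omega_Y;\ZZ)$ embeds in $(\operatorname{coker}\theta)\otimes\QQ/\ZZ$.
\end{enumerate}
\end{theorem}

If $Y$ is a Cantor space then $\CH^1(\Omega_Y;\ZZ)=K^0(Y)$ and $\CH^2(\Omega_Y;\ZZ)=0$, and we recover Sugisaki's theorem. Condition (3) has no counterpart there. It distinguishes, for instance, the three-sphere from the projective space (Section \ref{sec:torsion}). General factor maps reduce to Theorem \ref{theo:soe} by passing to coverings (Corollary \ref{cor:general}).

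For rotations, Theorem \ref{theo:oe} gives the following description of the groups $E(X)\subset\RR^d$ of additive continuous eigenvalues.

\begin{corollary}\label{cor:eig}
Let $X_0$ be a minimal Cantor $\ZZ$-system and let $E$ be a countable group with $\ZZ^d\subset E\subset\RR^d$. There is a free minimal Cantor $\ZZ^d$-system $X$ orbit equivalent to $X_0$ with $E(X)=E$ if and only if
$$\det(\alpha_1,\dots,\alpha_d)\in I(X_0)\quad\text{for all }\alpha_1,\dots,\alpha_d\in E.$$
\end{corollary}

The necessity of this condition is essentially known from the Ruelle--Sullivan map and gap labelling \cite{KP,Kel}; the new part is the converse. As an example, let $X_0$ be the Sturmian subshift of angle $\alpha$ and let $d\ge2$. The group $(\ZZ+\alpha\ZZ)^d$ is realized in the class of $X_0$ exactly when $\alpha$ is a quadratic integer.

The idea of the proof is not to choose the pieces. We fix an open cover of $Y$ and consider all the codings of all the orbits, so that a coding can be modified at any site independently of the others. Some local functions have orbit sums that are insensitive to such modifications. These are discrete analogues of null Lagrangians, and they account exactly for $H(Y)$. The mean of any other function can be moved in an interval, and hence into $G$. We fix these means one after the other while keeping some freedom for the remaining ones.

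Section \ref{sec:def} contains the background and Section \ref{sec:codings} the study of codings. The extension is built in Section \ref{sec:construction}. In Section \ref{sec:cohomology} we compare $H(Y)$ with the cohomology of the suspension and finish the proofs of the two theorems. The last section is devoted to applications.

\section{Definitions and background}\label{sec:def}

\subsection{Dynamical systems}
Throughout, $\Gamma$ is a countably infinite amenable group with identity $e$, and a \emph{system} is an action of $\Gamma$ by homeomorphisms on a non-empty compact metric space. When $\Gamma=\ZZ$ the generator is denoted by $T$. A statement holds for \emph{sufficiently invariant} finite sets $F\subset\Gamma$ if it holds whenever $|\gamma F\triangle F|/|F|$ is small enough for finitely many given $\gamma$. Limits in $F$ and the symbol $o(|F|)$ are understood in this sense.

The set $\M(Y)$ of invariant probability measures is a metrizable Choquet simplex. A factor map $\pi:X\to Y$ induces a surjection $\pi_*:\M(X)\to\M(Y)$ which preserves ergodicity. A factor map between minimal systems is \emph{almost one-to-one} if some fibre is a singleton; any two points of a fibre are then proximal. Every minimal system has a minimal zero-dimensional almost one-to-one extension, namely the Stone space of a countable invariant Boolean algebra of regular open sets containing a base.

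A \emph{castle} in a zero-dimensional system $Z$ is a finite family of clopen \emph{bases} $Z_i$ and finite \emph{shapes} $F_i\subset\Gamma$ such that all the sets $\gamma Z_i$, $\gamma\in F_i$, are pairwise disjoint. The complement of their union is the \emph{remainder}. If the action is free, there are castles whose shapes are as invariant as we wish and whose remainder has arbitrarily small measure, uniformly on $\M(Z)$ \cite[Theorem 3.13 and its proof]{KS}. If moreover $\Gamma=\ZZ$, the usual marker lemma gives castles with empty remainder whose shapes are arbitrarily long intervals $\{0,\dots,n-1\}$.

\subsection{Dimension groups}
For a discrete abelian group $R$, let $C(Z,R)$ be the group of locally constant functions $Z\to R$. This convention also applies to $R=\RR$, while $C(Y)$ is the space of continuous real functions on $Y$. A \emph{coboundary} is a finite sum of functions $f\circ\gamma-f$, and $[f]$ is the class of $f$ modulo coboundaries. For $Z$ zero-dimensional, $K^0(Z)$ is the quotient of $C(Z,\ZZ)$ by the coboundaries. Its positive elements are the classes of non-negative functions and its unit is $[1]$. The subgroup $\Inf$ consists of the classes whose integral vanishes for every invariant measure. The traces of $K^0(Z)$ and of $K^0(Z)/\Inf$ are the invariant measures.

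Dimension groups are countable, are not isomorphic to $\ZZ$, and come with an order unit $u$, which isomorphisms preserve. We use the following facts on a simple dimension group $G$ \cite{EHS,Good}. It is torsion free, $\Tr(G)$ is a metrizable Choquet simplex, and a non-zero $g$ is positive if and only if $\tau(g)>0$ for all $\tau\in\Tr(G)$. The functions $\tau\mapsto\tau(g)$ are uniformly dense in the continuous affine functions on $\Tr(G)$. Finally, a real number $t$ belongs to $I(G)=\bigcap_\tau\tau(G)$ if and only if there is $g\in G$ with $\tau(g)=t$ for all $\tau$ \cite[Section 3.2]{CDP}.

\subsection{The group $H(Y)$}
From now on $Y$ is a free minimal system. Unless otherwise stated, an \emph{extension} is a zero-dimensional system $Z$, not necessarily minimal, with a factor map $\pi:Z\to Y$. A \emph{map of extensions} is a continuous equivariant map over $Y$.

\begin{definition}
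$H(Y)$ is the group of the families $h=(h_Z)$, indexed by the extensions, such that $h_Z\in K^0(Z)$ and $\chi^*h_Z=h_{Z'}$ for every map of extensions $\chi:Z'\to Z$. Its unit is the family $([1])$.
\end{definition}

For $\mu\in\M(Y)$ put $\langle h,\mu\rangle=\int h_Z\,d\nu$, where $\nu\in\M(Z)$ projects onto $\mu$. Two choices of $(Z,\nu)$ give the same number, because both are images of the relatively independent joining on the fibre product.

For $\Gamma=\ZZ^d$, the suspension $\Omega_Y$ is the quotient of $Y\times\RR^d$ by the relation $(y,t+n)\sim(ny,t)$. For an extension $Z$, the group $\CH^d(\Omega_Z;R)$ is naturally the quotient of $C(Z,R)$ by the coboundaries. Pulling back therefore defines a homomorphism $\CH^d(\Omega_Y;\ZZ)\to H(Y)$. The resulting pairing with $\M(Y)$ is the Ruelle--Sullivan map in top degree \cite{KP}, and for $d=1$ it is Schwartzman's asymptotic cycle \cite{Sch}. The unit of $\CH^d(\Omega_Y;\ZZ)$ is the pullback of the fundamental class of $\RR^d/\ZZ^d$.

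\subsection{Choquet simplices}
We use Edwards' separation theorem \cite[Theorem II.3.10]{Alf} in the following form. Let $\underline a<\overline a$ be bounded functions on a Choquet simplex, with $\underline a$ convex and upper semicontinuous and $\overline a$ concave and lower semicontinuous. Then the continuous affine functions $a$ with $\underline a<a<\overline a$ form a non-empty open set for the uniform norm.

\begin{lemma}\label{lem:convex}
Let $p:\Tr(G)\to\M(Y)$ be a continuous affine surjection which preserves extreme points, and let $a$ be continuous and affine on $\Tr(G)$. Then $\mu\mapsto\max\{a(\tau);\ p(\tau)=\mu\}$ is upper semicontinuous and convex.
\end{lemma}

\begin{proof}
Semicontinuity follows from compactness. Let $p(\tau)=t\mu_1+(1-t)\mu_2$ with $0<t<1$, and let $m$ be the measure on the extreme traces with barycentre $\tau$. The measure $p_*m$ is carried by the ergodic measures. By uniqueness it equals $tm_1+(1-t)m_2$, where $m_i$ is the ergodic decomposition of $\mu_i$. Let $\rho_i$ be the density of $m_i$ with respect to $p_*m$ and let $\tau_i$ be the barycentre of $(\rho_i\circ p)\,m$. Then $p(\tau_i)=\mu_i$ and $\tau=t\tau_1+(1-t)\tau_2$, which gives the convexity.
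\end{proof}

\section{Codings by open covers}\label{sec:codings}

\subsection{Rigid functions}
A \emph{cover} is a finite family $\U=(U_a)_{a\in A}$ of open sets with union $Y$. Empty and repeated members are allowed. The group acts on $A^\Gamma$ by $(\gamma x)(\gamma')=x(\gamma'\gamma)$. Put
$$\Sigma(y)=\{x\in A^\Gamma;\ \gamma y\in U_{x(\gamma)}\text{ for all }\gamma\in\Gamma\},$$
and let $\Sigma=\Sigma_\U$ be the closure of $\bigcup_y\Sigma(y)$. The subshift $\Sigma$ is always considered together with its subsets $\Sigma(y)$. A finite pattern is \emph{admissible at $y$} if it is the restriction of an element of $\Sigma(y)$. Two properties are used constantly: each $\Sigma(y)$ is a product set, and a pattern which is admissible at $y$ is admissible at all nearby points.

A \emph{coding} of an extension $Z$ is a continuous equivariant map $s:Z\to\Sigma$ with $s(z)\in\Sigma(\pi z)$ for all $z$. It amounts to a locally constant labelling $z\mapsto s(z)(e)$ such that $\pi z\in U_{s(z)(e)}$. So codings exist, and since the action is free we can prescribe for $s(z)$, at one point $z$, any finite pattern admissible at $\pi z$. A \emph{morphism} $\psi:\Sigma'\to\Sigma$ is a continuous equivariant map with $\psi(\Sigma'(y))\subset\Sigma(y)$ for all $y$.

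A \emph{move} is a pair $(x,x')$ of elements of the same $\Sigma(y)$ which differ at finitely many sites. A function $f\in C(\Sigma,R)$ depends only on the coordinates in some finite symmetric set $D\ni e$, called a \emph{window} of $f$. Hence the sum
$$\Delta f(x,x')=\sum_{\gamma\in\Gamma}\bigl(f(\gamma x')-f(\gamma x)\bigr)$$
is finite for every move.

\begin{definition}
$\Lambda(f)$ is the subgroup of $R$ generated by the values of $\Delta f$ on all moves. The function $f$ is \emph{rigid} if $\Lambda(f)=0$.
\end{definition}

Coboundaries and constants are rigid. Morphisms are sliding block codes, so they send moves to moves and $\Lambda(f\circ\psi)\subset\Lambda(f)$.

\begin{lemma}\label{lem:change}
Let $f\in C(\Sigma,R)$ and let $Z$ be an extension.
\begin{enumerate}
\item For any codings $s,s'$ of $Z$, the class $[f\circ s']-[f\circ s]$ is a finite sum of classes $[\lambda 1_{Z'}]$ with $\lambda\in\Lambda(f)$ and $Z'$ clopen.
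\item If $f$ is not rigid, there are codings with $[f\circ s']-[f\circ s]=[\lambda 1_{Z'}]$, where $\lambda\neq0$ and $Z'$ is a non-empty clopen set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a window of $f$. Suppose first that the two labellings differ only on a clopen set $Z'$ whose translates $\gamma Z'$, $\gamma\in D$, are pairwise disjoint. Then $f\circ s'-f\circ s$ vanishes outside these translates. It is cohomologous to the function which vanishes outside $Z'$ and whose value at $z\in Z'$ is
$$\sum_{\gamma\in D}\bigl(f(\gamma s'(z))-f(\gamma s(z))\bigr).$$
For $\gamma\in D$, the only $\gamma'\in D\gamma$ with $\gamma'z\in Z'$ is $e$. So this value is $\Delta f(s(z),x')$, where $x'$ is obtained from $s(z)$ by replacing its coordinate $e$ with that of $s'(z)$. To prove (1), partition $Z$ into such sets $Z'$ and change the labels on one set at a time.

Every move is a succession of moves at one site. So if $f$ is not rigid, there is a move $(x,x')$ in some $\Sigma(y)$, at the single site $e$, with $\lambda=\Delta f(x,x')\ne0$. Choose $z$ over $y$ and a coding $s$ such that $s(z)=x$ on $DD$. Let $s'$ be obtained by giving the label $x'(e)$ to a small clopen neighbourhood $Z'$ of $z$. The computation above gives (2).
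\end{proof}

By (1), a rigid function $f\in C(\Sigma,\ZZ)$ defines an element $\cl(f)=([f\circ s])_Z$ of $H(Y)$. Clearly $\cl(f\circ\psi)=\cl(f)$ for every morphism $\psi$.

\begin{lemma}\label{lem:switch}
Let $f\in C(\Sigma,R)$ and let $\Lambda'$ be a finite subset of $\Lambda(f)$ containing $0$. There are a non-empty open set $O\subset Y$, a finite set $J\subset\Gamma$ and patterns $\omega_\lambda\in A^J$, $\lambda\in\Lambda'$, admissible at every point of $O$, with the following property. If $y\in O$, $x\in\Sigma(y)$, $x|_J=\omega_0$, and $x'$ is obtained from $x$ by writing $\omega_\lambda$ on $J$, then $\Delta f(x,x')=\lambda$.
\end{lemma}

\begin{proof}
Write each $\lambda\in\Lambda'$ as a sum of values $\Delta f(x_i,x_i')$, using different indices $i$ for different $\lambda$. Let $J_i$ be the product of $DD$ with the set where $x_i$ and $x_i'$ differ. The value $\Delta f(x_i,x_i')$ is determined by the restrictions of $x_i,x_i'$ to $J_i$, and both are admissible on a non-empty open set $O_i$. Fix $y\in Y$. By minimality each $O_i$ contains $\gamma y$ for infinitely many $\gamma$. So there are $\gamma_i$ with $\gamma_iy\in O_i$ such that the sets $J_i\gamma_i$ are pairwise disjoint. Put $J=\bigcup J_i\gamma_i$ and $O=\bigcap\gamma_i^{-1}O_i$. Let $\omega_0$ carry a copy of $x_i|_{J_i}$ on each $J_i\gamma_i$. To get $\omega_\lambda$, replace $x_i$ with $x_i'$ for the indices which belong to $\lambda$.
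\end{proof}

\subsection{A universal extension}
Fix covers $\V_j$ whose meshes tend to $0$, such that $\V_{j+1}$ is the join of $\V_j$ with some cover, indexed by the product of the two alphabets. The projection $\Sigma_{\V_{j+1}}\to\Sigma_{\V_j}$ is a morphism which maps each $\Sigma_{\V_{j+1}}(y)$ onto $\Sigma_{\V_j}(y)$, and every move lifts to a move. Let $\hY$ be the inverse limit, with surjective projections $\pr_j$. For $z\in\hY$, the closures of the members of $\V_j$ with labels $\pr_j(z)(e)$ decrease to a point $\pi z$. This makes $\hY$ an extension.

Call $z$ \emph{regular} if $\pr_j(z)\in\Sigma_{\V_j}(\pi z)$ for all $j$. Every element of $\Sigma_{\V_j}(y)$ lifts to a regular point over $y$, so regular points are dense. We record two consequences of the construction.
\begin{itemize}
\item[(U1)] Every coding $Z\to\Sigma_{\V_j}$ lifts to a map of extensions $Z\to\hY$ with regular values. Indeed it suffices to choose codings for the covers that are joined later.
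\item[(U2)] Every coding $\hY\to\Sigma$ is of the form $\psi\circ\pr_j$, for large $j$, with $\psi$ a morphism. Indeed its labelling is locally constant. In the same way, for a finite set $B$, every coding of $\hY\times B^\Gamma$ factors through a morphism defined on $\Sigma_{\V_j}\times B^\Gamma$. This subshift is associated with the cover $\V_j$ repeated $|B|$ times.
\end{itemize}
Each $f\in C(\hY,R)$ comes from some $\Sigma_{\V_j}$. The group $\Lambda(f)$, and the class $\cl(f)$ when $f$ is rigid, are computed there and do not depend on $j$.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item Every element of $H(Y)$ is the class of a rigid function.
\item Let $\mathcal C$ be a subgroup of $C(\hY,\QQ)$ such that $\Lambda(f)\subset\ZZ$ for all $f\in\mathcal C$. Then the rigid elements form a direct summand of $\mathcal C$ with a free complement.
\end{enumerate}
\end{lemma}

\begin{proof}
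Let $h\in H(Y)$ and write $h_{\hY}=[f\circ\pr_j]$. By (U1), $h_Z=[f\circ s]$ for every coding $s:Z\to\Sigma_{\V_j}$. If $Z$ is minimal, non-empty clopen sets have positive measure, so Lemma \ref{lem:change}(2) shows that $f$ is rigid. Thus $h=\cl(f)$.

For (2), evaluate $\Delta f$ on all pairs of regular points over the same point of $Y$ whose projections are moves. This embeds the quotient of $\mathcal C$ by its rigid elements in a product of copies of $\ZZ$. A countable subgroup of such a product is free \cite[Theorem 19.2]{Fuchs}.
\end{proof}

\subsection{Maximal averages}
A \emph{potential} is a function $w(y,x)=a(y)+f(x)$ with $a\in C(Y)$ and $f\in C(\Sigma,\RR)$. We put $\|w\|=\|a\|_\infty+\|f\|_\infty$ and
$$S_Fw(y,x)=\sum_{\gamma\in F}w(\gamma y,\gamma x),\qquad M_F(y)=M^w_F(y)=\max_{x\in\Sigma(y)}S_Fw(y,x).$$
Admissibility being an open condition, $M_F$ is lower semicontinuous.

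Let $D$ be a window of $f$. For a finite set $K$, let $\partial K$ be the set of the $\gamma$ such that $D\gamma$ meets both $K$ and its complement, so that $|\partial K|=o(|K|)$. Given $x\in\Sigma(y)$ and $\gamma\in\Gamma$, copy on $K\gamma$ a sequence which realizes $M_K(\gamma y)$. This gives a move $(x,x')$, supported in $K\gamma$, with
\begin{equation}\label{eq:splice}
\Delta f(x,x')\ \ge\ M_K(\gamma y)-S_Kw(\gamma y,\gamma x)-2\|w\|\,|\partial K|.
\end{equation}
If $DK\gamma\subset F$, the left side equals $S_Fw(y,x')-S_Fw(y,x)$. Also, for fixed $K$ and uniformly in $(y,x)$,
\begin{equation}\label{eq:average}
\sum_{\gamma\in F}S_Kw(\gamma y,\gamma x)=|K|\,S_Fw(y,x)+o(|F|).
\end{equation}

\begin{lemma}\label{lem:beta}
For $\mu\in\M(Y)$ the limit $\beta_w(\mu)=\lim_F|F|^{-1}\int M_F\,d\mu$ exists, and for every non-empty finite set $K$,
\begin{equation}\label{eq:uniform}
0\le\frac1{|K|}\int M_K\,d\mu-\beta_w(\mu)\le2\|w\|\frac{|\partial K|}{|K|}.
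\end{equation}
Moreover the following hold, where $s$ is any coding of an extension $Z$ and $\nu\in\M(Z)$ projects onto $\mu$.
\begin{enumerate}
\item $\beta_w(\mu)$ is affine and lower semicontinuous in $\mu$. It is monotone, sublinear and $1$-Lipschitz in $w$, and $\beta_{a+f}(\mu)=\int a\,d\mu+\beta_f(\mu)$.
\item $\int f\circ s\,d\nu\le\beta_f(\mu)$. In particular $\beta_f>0$ if $f\ge0$ and $f\neq0$.
\item If $f$ is rigid, then $\beta_{w+f}(\mu)=\beta_w(\mu)+\int f\circ s\,d\nu$ for every potential $w$.
\item If $f$ is not rigid, then $\beta_f+\beta_{-f}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ realize $M_F(y)$. By \eqref{eq:average},
$$|K|M_F(y)\le\sum_{\gamma\in F}M_K(\gamma y)+o(|F|).$$
The left side of \eqref{eq:splice} is at most $0$ whenever $DK\gamma\subset F$. Summing over these $\gamma$ and using \eqref{eq:average} again, we get
$$\sum_{\gamma\in F}M_K(\gamma y)\le|K|M_F(y)+2\|w\|\,|\partial K|\,|F|+o(|F|).$$
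Integrating the first inequality shows that the limit exists and equals the infimum of $|K|^{-1}\int M_K\,d\mu$. Integrating the second one gives \eqref{eq:uniform}. The limit is thus uniform in $\mu$, and (1) follows.

The first part of (2) comes from $S_Ff(s(z))\le M^f_F(\pi z)$. For the second part, take $Z$ minimal and a coding with $f\circ s\neq0$; the measure $\nu$ has full support. If $f$ is rigid, \eqref{eq:splice} shows that the oscillation of $S_Kf$ on $\Sigma(y)$ is at most $2\|f\|\,|\partial K|$, which gives (3). For (4), apply Lemma \ref{lem:change}(2) to a minimal extension. We may assume $\lambda>0$, and then $\beta_f(\mu)+\beta_{-f}(\mu)\ge\lambda\nu(Z')>0$ by (2).
\end{proof}

The next lemma turns inequalities between averages into estimates which hold at every point, with an error that does not depend on $F$. The proof is a greedy argument in the spirit of the Frank--Wolfe algorithm \cite{FW}.

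\begin{lemma}\label{lem:bounded}
Let $w_1,w_2$ be potentials such that $\beta_{\xi_1w_1+\xi_2w_2}>0$ on $\M(Y)$ for all $\xi\in\RR^2\setminus\{0\}$ with $\xi_2\ge0$. There are $c,C>0$ such that the following holds for all sufficiently invariant $F$. If $F'\subset F$, $|F\setminus F'|\le c|F|$, $y\in Y$ and $x^0\in\Sigma(y)$, then some $x\in\Sigma(y)$, equal to $x^0$ outside $F'$, satisfies
$$|S_Fw_1(y,x)|\le C\quad\text{and}\quad S_Fw_2(y,x)\ge-C.$$
\end{lemma}

\begin{proof}
Let $D$ be a common window and $\rho=\|w_1\|+\|w_2\|$. Below, $\xi$ is a unit vector with $\xi_2\geq0$, and $w_\xi=\xi_1w_1+\xi_2w_2$. By compactness there is $\delta>0$ such that $\beta_{w_\xi}\ge4\delta$ for all $\xi$. Fix $K$ with $2\rho|\partial K|\le\delta|K|$. For sufficiently invariant $F$,
\begin{equation}\label{eq:three}
\sum_{\gamma\in F}M_K^{w_\xi}(\gamma y)\ge3\delta|K|\,|F|\quad\text{for all }y\text{ and }\xi.
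\end{equation}
Otherwise, taking limits of empirical measures and using lower semicontinuity, we would find $\xi$ and $\mu\in\M(Y)$ with $\int M_K^{w_\xi}d\mu\le3\delta|K|$, against \eqref{eq:uniform}.

Among the allowed $x$, choose one which minimizes the Euclidean distance $r$ from $P=(S_Fw_1(y,x),S_Fw_2(y,x))$ to the half-line $\{0\}\times[0,\infty)$. Suppose $r>0$. Let $q$ be the nearest point of the half-line and $\xi=(q-P)/r$. Then $\xi_2\ge0$ and $S_Fw_\xi(y,x)=\xi\cdot P=-r<0$. The numbers
$$G_\gamma=M^{w_\xi}_K(\gamma y)-S_Kw_\xi(\gamma y,\gamma x),\qquad\gamma\in F,$$
lie in $[0,2\rho|K|]$. By \eqref{eq:average} and \eqref{eq:three}, their sum is at least $3\delta|K||F|-o(|F|)$. At most $c|DK||F|+o(|F|)$ elements $\gamma\in F$ fail to satisfy $DK\gamma\subset F'$. So if $c$ is small and $F$ is sufficiently invariant, there is $\gamma$ with $DK\gamma\subset F'$ and $G_\gamma\ge2\delta|K|$. Now \eqref{eq:splice} gives an allowed $x'$ whose vector $P'$ satisfies $\xi\cdot(P'-P)\ge\delta|K|$ and $|P'-P|\le2\rho|DK|$. By the choice of $x$,
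$$r^2\le|q-P'|^2\le r^2-2r\delta|K|+4\rho^2|DK|^2.$$
Thus $r\le C:=2\rho^2|DK|^2/(\delta|K|)$.
\end{proof}

\section{Construction of the extension}\label{sec:construction}

In this section we fix a simple dimension group $G$, possibly with infinitesimals, and the following data.
\begin{itemize}
\item A continuous affine surjection $p:\Tr(G)\to\M(Y)$ preserving extreme points.
\item A unit preserving homomorphism $\theta:H(Y)\to G$ with $\tau(\theta(h))=\langle h,p(\tau)\rangle$.
\item A homomorphism $\Phi:C(\hY,\ZZ)\to G$ with $\Phi(f)=\theta(\cl(f))$ for all rigid $f$.
\end{itemize}
Given $\theta$, such a $\Phi$ exists by Lemma \ref{lem:free}(2). It need not be positive. It vanishes on coboundaries, and by (U2) we have $\Phi(f\circ s)=\theta(\cl(f))$ for every rigid $f\in C(\Sigma,\ZZ)$ and every coding $s:\hY\to\Sigma$. For strong orbit equivalence we shall need an additional hypothesis.
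\begin{itemize}
\item[(Z)] $\Gamma=\ZZ$ and $\theta$ is injective. Moreover, if $k\ge1$, $f\in C(\Sigma,\ZZ)$, $\Lambda(f)\subset k\ZZ$ and $\Phi(f\circ s)\in kG$ for a coding $s$ of $\hY$, then $f\circ s$ is congruent modulo $k$ to a coboundary.
\end{itemize}

\begin{proposition}\label{prop:real}
There are a minimal Cantor system $X$, an almost one-to-one factor map $\pi:X\to Y$ and a unit preserving homomorphism $\varphi$ from $K^0(X)$ onto $G$ such that:
\begin{enumerate}
\item $\varphi$ maps the positive cone onto $G^+$, and $\varphi(h_X)=\theta(h)$ for all $h\in H(Y)$;
\item $\tau\mapsto\tau\circ\varphi$ is a bijection $\Tr(G)\to\M(X)$, and $\pi_*(\tau\circ\varphi)=p(\tau)$;
\item if {\rm (Z)} holds, $\varphi$ is injective.
\end{enumerate}
\end{proposition}

The system $X$ will be an inverse limit of subshifts $\Sigma$, on each of which $\varphi$ has been decided for finitely many functions.

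\subsection{Stages}
For a subgroup $\Lambda\subset\ZZ^m$, let $\Lambda G\subset G^m$ be the subgroup generated by the vectors $\lambda g$, $\lambda\in\Lambda$, $g\in G$. The maps $\Phi$ and $\tau$ are applied to vectors coordinatewise.

\begin{definition}
A \emph{stage} is a triple $(\Sigma,f,g)$, with $\Sigma$ associated with a cover, $f\in C(\Sigma,\ZZ^m)$ and $g\in G^m$, such that:
\begin{itemize}
\item[(S1)] $g-\Phi(f\circ s)\in\Lambda(f)G$ for a coding $s:\hY\to\Sigma$;
\item[(S2)] the \emph{margin}
$$\sigma(\ell,\tau)=\beta_{\ell\cdot f}(p(\tau))-\ell\cdot\tau(g)$$
is positive for all $\tau\in\Tr(G)$ and all $\ell\in\RR^m$ not orthogonal to $\Lambda(f)$.
\end{itemize}
We call $g_i$ the \emph{value} of the coordinate $f_i$. A stage $(\Sigma',f',g')$ \emph{follows} $(\Sigma,f,g)$ through a morphism $\psi:\Sigma'\to\Sigma$ if each $f_i\circ\psi$ is a coordinate of $f'$, with value $g_i$.
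\end{definition}

By Lemma \ref{lem:change}(1), condition (S1) does not depend on $s$. Hence it passes from $(\Sigma,f,g)$ to $(\Sigma',f\circ\psi,g)$ whenever $\Lambda(f\circ\psi)=\Lambda(f)$. Let $V$ be the real span of $\Lambda(f)$. The function $\ell\cdot f$ is rigid exactly when $\ell\in V^\perp$, and (S1) gives
\begin{equation}\label{eq:forced}
n\cdot g=\theta(\cl(n\cdot f))\quad\text{for all }n\in\ZZ^m\cap V^\perp.
\end{equation}
These vectors $n$ span $V^\perp$. So, by Lemma \ref{lem:beta}(3), condition (S1) alone implies that $\sigma(\ell,\tau)$ depends only on $\ell$ modulo $V^\perp$. The margin is jointly lower semicontinuous and is positively homogeneous in $\ell$. By compactness, in a stage there is $\eta>0$ with $\sigma(\ell,\tau)\ge\eta|\ell|$ for $\ell\in V$. In particular $\sigma\ge0$ everywhere.

\begin{lemma}\label{lem:add}
Let $(\Sigma,f,g)$ be a stage.
\begin{enumerate}
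\item For every $f_*\in C(\Sigma,\ZZ)$ there is $g_*\in G$ such that $(\Sigma,(f,f_*),(g,g_*))$ is a stage.
\item For every $g_*\in G^+\setminus\{0\}$ there is a following stage $(\Sigma',(f\circ\psi,f_*),(g,g_*))$ with $f_*\ge0$ and $\Lambda(f\circ\psi,f_*)=\Lambda(f)\times\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Lambda(f,f_*)$ projects onto $\Lambda(f)$, with kernel $\{0\}\times k\ZZ$ for some $k\ge0$. Lifting the elements of $\Lambda(f)$ which occur in (S1), we find $g_0\in G$ such that (S1) holds for the longer tuple whenever $g_*\in g_0+kG$.

If $k=0$, there is $\ell_0\in\RR^m$ such that $f_*-\ell_0\cdot f$ is rigid. Take $g_*=g_0$. The new margin at $(\ell,t)$ is the old one at $\ell+t\ell_0$, and (S2) follows.

If $k>0$, none of the functions $\ell\cdot f\pm f_*$ is rigid. Put
$$\overline a(\tau)=\inf_\ell\bigl(\beta_{\ell\cdot f+f_*}(p(\tau))-\ell\cdot\tau(g)\bigr),\qquad
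\underline a(\tau)=\sup_\ell\bigl(\ell\cdot\tau(g)-\beta_{\ell\cdot f-f_*}(p(\tau))\bigr).$$
Both expressions depend only on $\ell$ modulo $V^\perp$, and they differ from $\pm\sigma(\ell,\tau)$ by at most $\|f_*\|$. So the extrema are attained in a fixed ball of $V$. It follows that $\overline a$ is concave and lower semicontinuous, and that $\underline a$ is convex and upper semicontinuous. If they are attained at $\ell,\ell'\in V$, then
$$\overline a(\tau)-\underline a(\tau)=\beta_{\ell\cdot f+f_*}(p(\tau))+\beta_{\ell'\cdot f-f_*}(p(\tau))-(\ell+\ell')\cdot\tau(g).$$
If $\ell+\ell'\ne0$ this is at least $\sigma(\ell+\ell',\tau)>0$. If $\ell+\ell'=0$ it is positive by Lemma \ref{lem:beta}(4). The coset $g_0+kG$ is dense in the continuous affine functions on $\Tr(G)$. By Edwards' theorem it contains $g_*$ with $\underline a(\tau)<\tau(g_*)<\overline a(\tau)$ for all $\tau$. This says that the new margin is positive at all the vectors $(\ell,\pm1)$, and (S2) follows.

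(2) Choose an integer $n>\max_\tau\tau(g_*)$ and let $\Sigma'=\Sigma\times\{0,\dots,n\}^\Gamma$. Let $\psi$ be the projection and $f_*$ the symbol at $e$ of the second component. The formula for $\Lambda$ is clear and it implies (S1). The new margin at $(\ell,t)$ is $\sigma(\ell,\tau)+n\max(t,0)-t\tau(g_*)$, which gives (S2).
\end{proof}

The next operation will make the limit an extension of $Y$, and an almost one-to-one extension.

\begin{lemma}\label{lem:tight}
Let $(\Sigma,f,g)$ be a stage, $J\subset\Gamma$ a finite set and $\eps>0$. There is a following stage $(\Sigma',f\circ\psi,g)$, whose cover has mesh less than $\eps$, such that:
\begin{enumerate}
\item $\psi(x')\in\Sigma(y)$ for all $(y,x')$ in the closure of $\{(y,x');\ x'\in\Sigma'(y)\}$;
\item for some non-empty open set $O\subset Y$, all the sequences $\psi(x')$ with $x'\in\Sigma'(y)$ and $y\in O$ have the same restriction to $J$.
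\end{enumerate}
\end{lemma}

\begin{proof}
Joining the cover with another one changes neither $\Lambda(f)$ nor the margin. So we may assume that the mesh of $\U$ is less than $\eps$. The group $\Lambda(f)$ is generated by the values of finitely many moves, which lie over finitely many points of $Y$. As $Y$ is uncountable, we can choose $y_0$ outside the orbits of these points. Pick $x_0\in\Sigma(y_0)$ and put
$$U_a^*=U_a\setminus\{\gamma y_0;\ \gamma\in J,\ x_0(\gamma)\ne a\}.$$
These open sets cover $Y$, because the action is free. Write $U_a^*$ as an increasing union of open sets $U_a^j$ whose closures are contained in $U_a^*$. For large $j$ the sets $U_a^j$ form a cover. Let $\Sigma^j\subset\Sigma$ be its subshift and $\psi$ the inclusion. Properties (1) and (2) hold, the second one with a neighbourhood $O$ of $y_0$.

If $y$ is outside the orbit of $y_0$, any finite pattern admissible at $y$ for $\U$ is admissible at $y$ for $(U_a^j)$ when $j$ is large. Hence $\Lambda(f|_{\Sigma^j})=\Lambda(f)$ for large $j$, which gives (S1). Moreover the functions $M_K$ computed in $\Sigma^j$ increase to those computed in $\Sigma$ outside one orbit, and an orbit is null for every invariant measure. By \eqref{eq:uniform}, the margins $\sigma^j$ increase pointwise to $\sigma$. They are lower semicontinuous, and $\sigma$ is positive on the product of the unit sphere of $V$ with $\Tr(G)$. This set is compact, so $\sigma^j$ is positive on it for large $j$.
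\end{proof}

\subsection{Functions of value zero}
So far nothing prevents the limit from having too many invariant measures or too many infinitesimals. The following step removes them.

\begin{proposition}\label{prop:kill}
Let $(\Sigma,f,g)$ be a stage such that $g_1=0$ and $f_1$ is not rigid.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is a following stage such that $|\int f_1\circ\psi\,d\nu|\le\eps$ for all $\nu\in\M(\Sigma')$.
\item[(b)] If {\rm (Z)} holds, there is a following stage such that $f_1\circ\psi$ is a coboundary.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements together. Let $\Lambda_0=\{\lambda\in\Lambda(f);\ \lambda_1=0\}$ and let $V_0$ be its real span. By Lemma \ref{lem:add}(2) we may assume $V_0\ne0$. Let $e_1$ be the first basis vector of $\RR^m$. Since $f_1$ is not rigid, $\RR^m=V_0\oplus\RR e_1\oplus V^\perp$. Hence there is $\eta>0$ with
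\begin{equation}\label{eq:eta}
\sigma(\ell+re_1,\tau)\ge\eta(|\ell|+|r|)\qquad(\ell\in V_0,\ r\in\RR,\ \tau\in\Tr(G)).
\end{equation}
Put $t_0=\min(\eta,\eps)/2$ in case (a) and $t_0=0$ in case (b). Choose $\kappa>0$ with $\kappa(\max|f|+\max_\tau|\tau(g)|)\le\eta/4$, and a finite $\kappa$-dense subset $L$ of the unit sphere of $V_0$.

\medskip\noindent\emph{Step 1: targets defined on $Y$.} For $\ell\in L$ consider the functions on $\M(Y)$
$$\underline a(\mu)=\max_{p(\tau)=\mu}\ell\cdot\tau(g),\qquad\overline a(\mu)=\inf_{r\in\RR}\bigl(\beta_{\ell\cdot f+rf_1}(\mu)-\eta|r|/2\bigr).$$
The first is convex and upper semicontinuous by Lemma \ref{lem:convex}. By \eqref{eq:eta} and $g_1=0$, the expression in the second is at least $\underline a(\mu)+\eta+\eta|r|/2$. So the infimum is attained in a fixed interval, $\overline a$ is concave and lower semicontinuous, and $\overline a\ge\underline a+\eta$. The functions $\mu\mapsto\int a\,d\mu$, $a\in C(Y)$, are dense in the continuous affine functions on $\M(Y)$. Edwards' theorem therefore gives $a_\ell\in C(Y)$ with
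\begin{equation}\label{eq:target}
\underline a(\mu)+\eta/2<\int a_\ell\,d\mu<\overline a(\mu)\qquad(\mu\in\M(Y)).
\end{equation}
For $t=\pm t_0$, the potentials $w_1=f_1-t$ and $w_2=\ell\cdot f-a_\ell$ satisfy the hypothesis of Lemma \ref{lem:bounded}. For $\xi_2>0$ this follows from \eqref{eq:target} and $|t|\le\eta/2$. For $\xi_2=0$ it follows from \eqref{eq:eta} and the surjectivity of $p$. Let $c$ and $C$ be constants valid for all the pairs $(\ell,t)$.

\medskip\noindent\emph{Step 2: patterns on one shape.} Fix a coding $s:\hY\to\Sigma$ and a window $D$ of $f$. Let $\Lambda_*$ be a finite set containing $0$ which generates $\Lambda(f)$ in case (a), and $\Lambda_0$ in case (b). In case (a) put $\Lambda'=\Lambda_*$.

In case (b), write $\Lambda(f_1)=k\ZZ$ with $k\geq1$, and choose $\lambda_*\in\Lambda(f)$ with first coordinate $k$. By (S1), $\Phi(f_1\circ s)\in kG$. So (Z) gives $v\in C(\hY,\ZZ)$ with $f_1\circ s\equiv v\circ T-v$ modulo $k$. In this case put
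$$\Lambda'=\{\lambda+j\lambda_*;\ \lambda\in\Lambda_*,\ j\in\ZZ,\ |j|\le C+2\|v\|_\infty\}.$$

Let $O$, $J$ and $(\omega_\lambda)$ be given by Lemma \ref{lem:switch} for $\Lambda'$, and let $B=L\times\{\pm t_0\}\times\Lambda_*$. For a finite set $F$ put $F^\circ=\{\gamma;\ D\gamma\subset F\}$. In case (b) we only consider $F=\{0,\dots,n-1\}$. We claim that there is $C'$ such that, for all sufficiently invariant $F$ and all $z\in\hY$, there are sequences $x_b$, $b=(\ell,t,\lambda)\in B$, with the following properties, where $y=\pi z$.
\begin{itemize}
\item[(P1)] $x_b\in\Sigma(y)$, and $x_b=s(z)$ outside $F^\circ$.
\item[(P2)] $\bigl|S_Ff_1(x_b)-t|F|\bigr|<C'$ and $S_F(\ell\cdot f)(x_b)>S_Fa_\ell(y)-C'$.
\item[(P3)] $S_Ff(x_{(\ell,t,\lambda)})-S_Ff(x_{(\ell,t,0)})=\lambda$.
\item[(P4)] In case (b), $S_Ff_1(x_b)=v(T^nz)-v(z)$.
\end{itemize}

Finitely many translates of $O$ cover $Y$, and a sufficiently invariant set contains a right translate of any given finite set. So there is $\gamma_0$ with $\gamma_0y\in O$ and $J\gamma_0\subset F^\circ$. Let $x^0$ be obtained from $s(z)$ by writing $\omega_0$ on $J\gamma_0$. For each $(\ell,t)$, Lemma \ref{lem:bounded} with $F'=F^\circ\setminus J\gamma_0$ gives a sequence $x$. It satisfies (P1), it satisfies (P2) with any constant larger than $C$, and it still carries $\omega_0$. Note that for a move supported in $F^\circ$, the value of $\Delta f$ is the variation of $S_Ff$.

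In case (a), define $x_b$ by replacing $\omega_0$ with $\omega_\lambda$ in $x$. In case (b) we have
$$S_Ff_1(x)\equiv S_Ff_1(s(z))\equiv v(T^nz)-v(z)\pmod k.$$
So $S_Ff_1(x)+jk=v(T^nz)-v(z)$ for an integer $j$ with $|j|\le C+2\|v\|_\infty$. Define $x_b$ by replacing $\omega_0$ with $\omega_{\lambda+j\lambda_*}$. As $\Lambda'$ is finite and does not depend on $F$, the claim follows.

The patterns $x_b|_{F^\circ}$ chosen for $z$, completed by $s(z')$ outside $F^\circ$, satisfy (P1)--(P4) for every $z'$ close enough to $z$.

\medskip\noindent\emph{Step 3: a new coding.} Take a castle $(Z_i,F_i)$ in $\hY$ whose shapes are sufficiently invariant for Step 2. In case (b) take interval shapes and an empty remainder. After subdividing the bases, we may assume that on each $Z_i$ the patterns $x_b|_{F_i^\circ}$ do not depend on the point.

Define a coding $\Psi:\hY\times B^\Gamma\to\Sigma$ as follows. If $z\in Z_i$, then $\Psi(z,\mathbf b)$ agrees on $F_i$ with $x_{\mathbf b(e)}$. Over the remainder we keep the labelling of $s$. Thus each column reads an element of $B$ at its base and writes the corresponding pattern. The labelling of $s$ is changed only at sites whose $D$-neighbourhood stays in their own column. Since $D$ is symmetric, the columns do not influence each other:
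$$S_{F_i}f(\Psi(z,\mathbf b))=S_{F_i}f(x_{\mathbf b(e)})\qquad(z\in Z_i).$$

Let $\delta>0$ be smaller than $\eta/4$, and also than $t_0$ in case (a). Choose the shapes large enough and the remainder small enough. Integrating (P2) over the bases, we obtain
\begin{equation}\label{eq:all}
\Bigl|\int f_1\circ\Psi\,d\nu\Bigr|\le t_0+\delta\qquad\text{for all }\nu\in\M(\hY\times B^\Gamma).
\end{equation}
If moreover $\nu$ projects onto $\mu\in\M(Y)$ and its second marginal is the Dirac mass at the constant sequence $b=(\ell,t,\lambda)$, then
\begin{equation}\label{eq:const}
\Bigl|\int f_1\circ\Psi\,d\nu-t\Bigr|\le\delta,\qquad\int\ell\cdot f\circ\Psi\,d\nu\ge\int a_\ell\,d\mu-\delta.
\end{equation}
In case (b), by (P4), the function $f_1\circ\Psi-(v\circ T-v)$ has zero sum along every column. As the remainder is empty, $f_1\circ\Psi$ is a coboundary.

By (U2), $\Psi$ factors through a morphism $\psi$ defined on $\Sigma'=\Sigma_{\V_j}\times B^\Gamma$. In case (b), take $j$ so large that the transfer function of $f_1\circ\Psi$ also factors. Then $f_1\circ\psi$ is a coboundary. In case (a), invariant measures of $\Sigma'$ lift to $\hY\times B^\Gamma$, so \eqref{eq:all} gives the required bound.

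\medskip\noindent\emph{Step 4: $(\Sigma',f\circ\psi,g)$ is a stage.} Take a regular point $z$ in one of the bases and change $\mathbf b(e)$ from $(\ell,t,0)$ to $(\ell,t,\lambda)$. This defines a move of $\Sigma'$, and (P3) shows that $\lambda\in\Lambda(f\circ\psi)$. In case (a) we get $\Lambda(f\circ\psi)=\Lambda(f)$, and (S1) follows. In case (b), $f_1\circ\psi$ is rigid, so $\Lambda(f\circ\psi)=\Lambda_0$. For a coding $s':\hY\to\Sigma'$, the vector $g-\Phi(f\circ\psi\circ s')$ belongs to $\Lambda(f)G=\Lambda_0G+\lambda_*G$ and its first coordinate is $0$. Since $G$ is torsion free, it belongs to $\Lambda_0G$. This is (S1).

Let $\sigma'$ be the new margin. Let $\tau\in\Tr(G)$, $\ell'\in V_0$ and $r\in\RR$. Choose $\ell\in L$ with $\bigl|\ell'-|\ell'|\ell\bigr|\le\kappa|\ell'|$, choose $t=\pm t_0$ with $rt\ge0$, and put $b=(\ell,t,0)$. By (U1) there is a map of extensions $\iota:\hY\to\hY$ with regular values. The pair formed by $\pr_j\circ\iota$ and the constant sequence $b$ is a coding $\hY\to\Sigma'$. Apply Lemma \ref{lem:beta}(2) to this coding and to a measure over $p(\tau)$. With \eqref{eq:const}, \eqref{eq:target} and the choice of $\kappa$, this gives
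$$\sigma'(\ell'+re_1,\tau)\ge|\ell'|\Bigl(\frac\eta2-\delta-\frac\eta4\Bigr)+|r|(t_0-\delta).$$
In case (a) this is positive unless $(\ell',r)=0$, which is (S2). In case (b) the span of $\Lambda(f\circ\psi)$ is $V_0$, so (S2) only requires the case $r=0$, $\ell'\neq0$, where the bound is again positive.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Start from the trivial cover and the empty tuple. We build a sequence of stages, with subshifts $\Sigma_n$, each following the previous one. We identify a function on $\Sigma_n$ with its pullbacks to the later subshifts. Every stage gives rise to countably many of the tasks below, so a diagonal enumeration lets us perform all of them.
\begin{itemize}
\item[(T1)] Make each element of each $C(\Sigma_n,\ZZ)$ a coordinate (Lemma \ref{lem:add}(1)).
\item[(T2)] Make each non-zero element of $G^+$ the value of a non-negative coordinate (Lemma \ref{lem:add}(2)).
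\item[(T3)] For each $n$, each finite $J_0\subset\Gamma$ and each rational $\eps>0$, apply Lemma \ref{lem:tight} at a later stage, with a set $J$ whose coordinates determine the restriction to $J_0$ of the image in $\Sigma_n$.
\item[(T4)] For each coordinate of value $0$ and each rational $\eps>0$, apply Proposition \ref{prop:kill}(a), or (b) if (Z) holds, unless the coordinate has become rigid.
\end{itemize}
Let $X=\varprojlim\Sigma_n$.

\medskip\noindent\emph{The factor map.} Let $W_n$ be the closure of $\{(y,x);\ x\in\Sigma_n(y)\}$. For $x=(x_n)\in X$, the sets $\{y;\ (y,x_n)\in W_n\}$ are non-empty, compact and decreasing. By (T3) their intersection is a point $\pi x$, and $\pi$ is continuous and equivariant. By Lemma \ref{lem:tight}(1), $x_n\in\Sigma_n(\pi x)$ for infinitely many $n$, hence for all $n$. So $X$ is an extension and its projections are codings.

\medskip\noindent\emph{The homomorphism.} By (T1), every $f\in C(X,\ZZ)$ is a coordinate of some stage. Let $\varphi(f)$ be its value. By compactness, a linear relation between coordinates which holds on $X$ holds on some $\Sigma_n$, and by \eqref{eq:forced} it holds for their values. So $\varphi$ is well defined and additive. By \eqref{eq:forced} again, it vanishes on coboundaries and $\varphi(1)=u$.

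Let $h\in H(Y)$. By Lemma \ref{lem:free}, $h=\cl(f)$ with $f$ rigid on some $\Sigma_\U$. When the mesh of the cover of $\Sigma_n$ is less than a Lebesgue number of $\U$, there is a letter-to-letter morphism $\Sigma_n\to\Sigma_\U$. So $h$ is the class of a rigid coordinate, and \eqref{eq:forced} gives $\varphi(h_X)=\theta(h)$.

Let $f\in C(X,\ZZ)$ be non-negative and non-zero. It is a non-negative coordinate of some stage. If it is rigid there, then $\tau(\varphi(f))=\beta_f(p(\tau))>0$ by Lemma \ref{lem:beta}. If not, (S2) gives $\tau(\varphi(f))>-\beta_{-f}(p(\tau))\ge0$. So $\varphi(f)\in G^+\setminus\{0\}$. With (T2), this proves (1) and the surjectivity of $\varphi$. It also shows that $\tau\circ\varphi$ is the integral with respect to an invariant measure $\nu_\tau$ of full support, and that $\tau\mapsto\nu_\tau$ is injective.

\medskip\noindent\emph{The kernel and the invariant measures.} Suppose $\varphi(f)=0$. If $f$ is rigid at some stage, then $\theta(\cl(f))=0$ by \eqref{eq:forced}. As $p$ is onto, all the integrals of $f$ vanish. Under (Z) we even have $\cl(f)=0$, so $[f]=0$ in $K^0(X)$. If $f$ is never rigid, (T4) shows that all its integrals vanish, and under (Z) this case does not occur. This proves (3).

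It also follows that every $\nu\in\M(X)$ induces a homomorphism $G\to\RR$. By (1) this homomorphism is a trace $\tau$, and so $\nu=\nu_\tau$. All invariant measures therefore have full support. Since $\Gamma$ is amenable, $X$ is minimal. Being infinite and zero-dimensional, it is a Cantor space.

Let $a\in C(Y)$ and $\eps>0$. By (T3) there are $n$ and $f\in C(\Sigma_n,\RR)$ such that $|f(x)-a(y)|\le\eps$ whenever $x\in\Sigma_n(y)$. At a later stage $f$ is a real combination of coordinates, and $\sigma\geq0$ gives
$$\int a\circ\pi\,d\nu_\tau\le\int f\,d\nu_\tau+\eps\le\beta_f(p(\tau))+\eps\le\int a\,dp(\tau)+2\eps.$$
The same holds for $-a$. Hence $\pi_*\nu_\tau=p(\tau)$, and (2) is proved.

\medskip\noindent\emph{Singleton fibres.} The set $Y_\eps=\{y;\ \operatorname{diam}\pi^{-1}(y)<\eps\}$ is open, and it is non-empty by (T3) and Lemma \ref{lem:tight}(2). Let $U\subset Y$ be non-empty and open. There is a finite set $J$ such that $Jy$ meets $U$ for every $y$. By uniform continuity, $JY_{\eps'}\subset Y_\eps$ for some $\eps'>0$. So $Y_\eps$ meets $U$. By Baire's theorem, $\pi$ has a singleton fibre.
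\end{proof}

\begin{proof}[Proof of the equivalences in Theorem \ref{theo:oe}]
Clearly (2) implies (1). If (1) holds, then $p=\pi_*$ is onto and preserves ergodicity, and for $h\in H(Y)$ we can take for $g$ the class of $h_X$. Assume (3). Since $G$ has no non-zero infinitesimals, the element $g=\theta(h)$ is unique, and $\theta$ is a unit preserving homomorphism. Apply Proposition \ref{prop:real}. By its item (2), the kernel of $\varphi$ is $\Inf$, so $\varphi$ induces the required isomorphism.
\end{proof}

\section{Cohomology of the suspension and strong orbit equivalence}\label{sec:cohomology}

\subsection{Rigid functions are \v{C}ech classes}
The following proposition is a discrete form of the fact that null Lagrangians come from closed forms.

\begin{proposition}\label{prop:cech}
Let $\Gamma=\ZZ^d$ and let $f\in C(\Sigma,R)$ be rigid. There is $h\in\CH^d(\Omega_Y;R)$ whose pullback to every extension $Z$ is $[f\circ s]$, for any coding $s$ of $Z$.
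\end{proposition}

\begin{proof}
Let $\Delta_A$ be the simplex with vertex set $A$. For a finite set $J\subset\ZZ^d$, let $P_J\subset\Delta_A^J$ be the union of the products of faces $\prod_{\gamma\in J}c_\gamma$ for which some $y\in Y$ satisfies $\gamma y\in U_a$ for all $\gamma\in J$ and all vertices $a$ of $c_\gamma$. The inverse limit $P\subset\Delta_A^{\ZZ^d}$ of these finite complexes is a system, and $\Sigma$ is its set of vertices. A partition of unity subordinate to $\U$ gives an equivariant map $\chi:Y\to P$. For a coding $s$ of $Z$, the segment from $\chi(\pi z)$ to $s(z)$ lies in $P$. So $\chi\circ\pi$ and $s$ are equivariantly homotopic. It is therefore enough to show that $[f]\in\CH^d(\Omega_\Sigma;R)$ is the restriction of a class on $\Omega_P$.

We compute the cohomology of $\Omega_P$ with approximants of Anderson--Putnam type \cite{AP}. For an open cell $c$ of the standard cubulation of $\RR^d$, let $J_n(c)$ be the set of the lattice points at distance at most $n$ from a vertex of $c$. Identify $(x,t)$ and $(x',t)$ when $t\in c$ and $x,x'\in P$ agree on $J_n(c)$. The resulting quotients of $\Omega_P$ are finite CW complexes with inverse limit $\Omega_P$. Let $C^q=\varinjlim_JC^q(P_J;R)$ be the limit of the cellular cochain groups, with differential $\delta$. By continuity, $\CH^*(\Omega_P;R)$ is the cohomology of the double complex
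$$C^{i,q}=(C^q)^{\binom di},\qquad 0\le i\le d,\quad q\ge0.$$
Its differential $\partial$ in the first index is the Koszul differential, which computes $H^i(\ZZ^d;C^q)$. We have $C^0=C(\Sigma,R)$, and restriction to $\Omega_\Sigma$ is the projection onto the row $q=0$.

The \emph{active set} of a cell $\prod c_\gamma$ is $\{\gamma;\ \dim c_\gamma>0\}$. Decomposing cochains according to the active set commutes with the maps of the direct limit. So $C^q$ is a direct sum indexed by the active sets. For $q\ge1$ these sets are finite and non-empty, and $\ZZ^d$ permutes them freely. Thus $C^q$ is induced from the trivial subgroup. Consequently $H^i(\ZZ^d;C^q)=H_{d-i}(\ZZ^d;C^q)$ vanishes for $i<d$, and for $i=d$ it is the group of coinvariants.

Consider $f$ as an element of $C^{d,0}$. The coinvariants of $C^1$ are identified, by summing translates, with the cochains on the edges with active set $\{0\}$. Such an edge is the restriction of a move $(x,x')$, and the class of $\delta f$ takes on it the value $\Delta f(x,x')=0$. Hence $\delta f=\partial f^1$ for some $f^1\in C^{d-1,1}$. Then $\partial\delta f^1=0$, and exactness gives $\delta f^1=\partial f^2$ with $f^2\in C^{d-2,2}$. We continue down to $f^d\in C^{0,d}$, where $\partial\delta f^d=0$ forces $\delta f^d=0$. With suitable signs, $f\pm f^1\pm\dots\pm f^d$ is a cocycle which restricts to $f$.
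\end{proof}

With Lemma \ref{lem:free}(1), this shows that $\CH^d(\Omega_Y;\ZZ)\to H(Y)$ is onto. The proof of Theorem \ref{theo:oe} is now complete.

\subsection{The case of $\ZZ$-actions}
Let $\Gamma=\ZZ$. For a discrete abelian group $R$, the group $\CH^1(\Omega_Y;R)$ classifies the principal $R$-coverings $\widetilde Y\to Y$ endowed with a lift of $T$ which commutes with $R$. A class vanishes on an extension $X$ if and only if $\pi$ lifts to an equivariant continuous map $X\to\widetilde Y$.

\begin{lemma}\label{lem:inj}
If $\pi:X\to Y$ is an almost one-to-one factor map between minimal systems, then $\pi^*$ is injective on $\CH^1(\Omega_Y;R)$.
\end{lemma}

\begin{proof}
Let $\tilde\pi:X\to\widetilde Y$ be an equivariant lift. The function $(x,x')\mapsto\tilde\pi(x)-\tilde\pi(x')\in R$ is continuous and invariant on the fibre product $X\times_YX$, and it vanishes on the diagonal. All these pairs are proximal, so it vanishes everywhere. Hence $\tilde\pi$ descends to an equivariant section of $\widetilde Y$.
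\end{proof}

Since $Y$ has a zero-dimensional almost one-to-one extension, the class $h$ in Proposition \ref{prop:cech} is unique when $d=1$. We denote it by $\cl(f)$ for any $R$. In particular $H(Y)=\CH^1(\Omega_Y;\ZZ)$.

\begin{proof}[Proof of Theorem \ref{theo:soe}]
An infinite minimal $\ZZ$-system is free. Write $H^i=\CH^i(\Omega_Y;\ZZ)$. The universal coefficient sequence is
$$0\to H^1\otimes\QQ/\ZZ\to\CH^1(\Omega_Y;\QQ/\ZZ)\to\operatorname{Tors}H^2\to0.$$
If $\theta$ is injective, the kernel of $\theta\otimes1:H^1\otimes\QQ/\ZZ\to G\otimes\QQ/\ZZ$ is isomorphic to the torsion subgroup of $\operatorname{coker}\theta$, because $G$ is torsion free. Its cokernel is $(\operatorname{coker}\theta)\otimes\QQ/\ZZ$. The group $H^1\otimes\QQ/\ZZ$ is divisible, so it is a direct summand of any group containing it. Therefore conditions (2) and (3) together are equivalent to the following one:
\begin{itemize}
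\item[($*$)] $\theta$ is injective, and $\theta\otimes1$ extends to an injective homomorphism
$$\theta':\CH^1(\Omega_Y;\QQ/\ZZ)\to G\otimes\QQ/\ZZ.$$
\end{itemize}
If $X$ exists, then (1) is clear, and ($*$) holds with $\theta'=\pi^*$ by Lemma \ref{lem:inj}.

Conversely, assume (1) and ($*$). By Proposition \ref{prop:real}, it suffices to find $\Phi$ satisfying (Z). Let
$$\mathcal C=\{f\in C(\hY,\QQ);\ \Lambda(f)\subset\ZZ\}.$$
The reduction $\bar f$ modulo $\ZZ$ of an element of $\mathcal C$ is rigid, so it has a class $\cl(\bar f)\in\CH^1(\Omega_Y;\QQ/\ZZ)$. By Lemma \ref{lem:free}(2), $\mathcal C$ is the direct sum of the rigid rational functions and of a free group. We define $\Phi:\mathcal C\to G\otimes\QQ$ on these two summands. If $f$ is rigid and $kf$ has integer values, put $\Phi(f)=\theta(\cl(kf))/k$. If $f$ belongs to a fixed basis of the free summand, let $\Phi(f)$ be any lift of $\theta'(\cl(\bar f))\in(G\otimes\QQ)/G$. Since $\theta'$ extends $\theta\otimes1$, we have
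$$\Phi(f)\bmod G=\theta'(\cl(\bar f))\qquad\text{for all }f\in\mathcal C.$$
In particular $\Phi$ maps $C(\hY,\ZZ)$ into $G$, and it equals $\theta\circ\cl$ on the rigid integer functions.

Let $f$, $s$ and $k$ be as in (Z). Then $f\circ s/k\in\mathcal C$ and $\Phi(f\circ s/k)\in G$. As $\theta'$ is injective, the class of $f/k$ modulo $\ZZ$ is zero. Pulling it back to $\hY$, we get $v\in C(\hY,\QQ/\ZZ)$ with $f\circ s/k=v\circ T-v$ modulo $\ZZ$. The function $kv$ is invariant and locally constant, so $kv=kv_0$ with $v_0$ invariant and locally constant. Replacing $v$ with $v-v_0$, we may assume that $v$ takes its values in $\frac1k\ZZ/\ZZ$. Thus $f\circ s$ is a coboundary modulo $k$, and (Z) holds.
\end{proof}

\section{Examples and applications}

\subsection{Eigenvalues of $\ZZ^d$-systems}
A vector $\alpha\in\RR^d$ belongs to $E(X)$ if there is a non-zero continuous function $\chi$ with $\chi(nx)=\exp(2i\pi\, n\cdot\alpha)\chi(x)$ for all $n\in\ZZ^d$.

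We use the usual formula for the Ruelle--Sullivan map \cite{KP}. Suppose that the suspension of a $\ZZ^d$-system maps equivariantly to a closed manifold with a smooth $\RR^d$-action, and that a class of degree $d$ is the pullback of an integer class represented by a form $\omega$. Then its pairing with a measure is the mean value of $\omega$ on the frame of the $d$ generating vector fields.

\begin{proof}[Proof of Corollary \ref{cor:eig}]
Let $G=K^0(X_0)/\Inf$, so that $I(G)=I(X_0)$. By \cite[Theorem 2.5]{GMPS}, a free minimal Cantor $\ZZ^d$-system $X$ is orbit equivalent to $X_0$ if and only if $K^0(X)/\Inf\simeq G$.

Let $Y_E$ be the rotation on the dual group of $E/\ZZ^d$. Its suspension is the dual $\widehat E$ of the discrete group $E$, which is an inverse limit of tori with linear $\RR^d$-actions. Its cohomology ring is the exterior algebra of $E$, and the class $\alpha_1\wedge\dots\wedge\alpha_d$ has mean $\det(\alpha_1,\dots,\alpha_d)$. If $E(X)=E$, then $Y_E$ is a factor of $X$. The pullback of this class is an element of $K^0(X)$ whose integrals all equal the determinant. So the condition is necessary.

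For the converse, the action on $Y_E$ need not be free, so we first enlarge it. Let $Q$ be the quotient of $\mathrm{PSL}_2(\RR)$ by the $(2,3,7)$ triangle group. It is an integral homology three-sphere \cite{Mil}. The horocycle flow on $Q$ is uniquely ergodic \cite{Fur}, mixing, and has no periodic orbit. Hence its time-one map is uniquely ergodic, mixing and free. Let $\ZZ^d$ act on $Q^d$ coordinatewise through this map, and let $Y=Y_E\times Q^d$. The action on $Q^d$ is free, uniquely ergodic and weakly mixing, so it is disjoint from the rotation $Y_E$. Therefore $Y$ is free and uniquely ergodic, with $E(Y)=E$. Its invariant measure has full support, so it is minimal.

The suspension $\Omega_Y$ is $\widehat E\times Q^d$, where $\RR^d$ acts on $Q^d$ by the $d$ horocycle flows. By the K\"unneth formula, $\CH^d(\Omega_Y;\ZZ)$ is generated by the classes $\alpha_1\wedge\dots\wedge\alpha_d$ and by products which involve the volume class of some factor $Q$. The latter have mean zero, since the orbits project to curves in that factor. So the constant map $p:\Tr(G)\to\M(Y)$ satisfies condition (3) of Theorem \ref{theo:oe} as soon as all the determinants belong to $I(G)$. We obtain an almost one-to-one extension $X$ of $Y$ in the class of $X_0$. It is free. A continuous eigenfunction takes equal values on proximal points, so $E(X)=E(Y)=E$.
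\end{proof}

\begin{remark}
For $d=1$, the system $Y$ of this proof has $\CH^1(\Omega_Y;\ZZ)=E$, and $\CH^2(\Omega_Y;\ZZ)=\bigwedge^2E$ is torsion free. By Theorem \ref{theo:soe}, the group $E$ is realized in the strong orbit equivalence class of $G$ whenever there is a unit preserving homomorphism $\theta:E\to G$ with torsion free cokernel such that $\tau\circ\theta$ is the inclusion $E\subset\RR$ for every trace $\tau$. This condition is necessary by \cite[Section 2]{GHH}. So the realization problem of \cite[Section 5]{CDP} is a special case of Theorem \ref{theo:soe}.
\end{remark}

\subsection{The torsion of the second cohomology group matters}\label{sec:torsion}
The sphere $S^3$ and the projective space $\RR P^3$ carry minimal uniquely ergodic diffeomorphisms \cite{FH}. Let $Y$ be one of these systems. By the Wang sequence, $\CH^1(\Omega_Y;\ZZ)$ is generated by the unit, while $\CH^2(\Omega_Y;\ZZ)$ is $0$ for the sphere and $\ZZ/2\ZZ$ for the projective space.

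By Theorem \ref{theo:oe}, every orbit equivalence class of minimal Cantor $\ZZ$-systems contains an almost one-to-one extension of $Y$. By Theorem \ref{theo:soe}, the strong orbit equivalence class of $(G,u)$ contains an almost one-to-one extension of the system on $S^3$ if and only if $G/\ZZ u$ is torsion free. For $\RR P^3$ it is required in addition that $G/\ZZ u$ is not $2$-divisible. Thus, for $\alpha$ irrational, the class of $G=\ZZ+\ZZ[1/2]\alpha\subset\RR$ contains an almost one-to-one extension of the first system and none of the second.

\subsection{Arbitrary factors in a strong orbit equivalence class}
Call a $\ZZ$-system $Y'$ a \emph{solvable covering} of $Y$ if it is the inverse limit of a finite or infinite sequence of minimal systems $Y=Y_0\leftarrow Y_1\leftarrow\cdots$, each of which is a principal covering of the previous one with a cyclic group of prime order.

\begin{corollary}\label{cor:general}
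An infinite minimal $\ZZ$-system $Y$ is a factor of a minimal Cantor system with dimension group $G$ if and only if some solvable covering of $Y$ admits a pair $(\theta,p)$ satisfying the hypotheses and conditions {\rm (1)--(3)} of Theorem \ref{theo:soe}.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem \ref{theo:soe}. Conversely, let $X\to Y$ be a factor map with $K^0(X)\simeq G$. Suppose that it factors through $Y_n$, and that a non-zero class in $\CH^1(\Omega_{Y_n};R)$ vanishes on $X$, where $R=\ZZ$ or $R=\ZZ/q\ZZ$ with $q$ prime. The image of $X$ in the corresponding covering is a compact minimal set. Its translates under $R$ are equal or disjoint, and it is not the image of a section, so its stabilizer is non-trivial. By compactness this is impossible for $R=\ZZ$. For $R=\ZZ/q\ZZ$ it means that the covering is minimal and is a factor of $X$. We can then take it as $Y_{n+1}$, and the class vanishes there.

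All these cohomology groups are countable. By a diagonal enumeration and the continuity of \v{C}ech cohomology, we obtain a solvable covering $Y'$ and a factor map $\pi:X\to Y'$ such that $\pi^*$ is injective in degree one with coefficients $\ZZ$ and $\ZZ/q\ZZ$, for all primes $q$. Since the suspensions are connected, their first cohomology with coefficients $\ZZ/q\ZZ$ is the $q$-torsion of that with coefficients $\QQ/\ZZ$. So $\pi^*$ is also injective on the torsion group $\CH^1(\Omega_{Y'};\QQ/\ZZ)$. Thus $(\pi^*,\pi_*)$ satisfies condition (1) of Theorem \ref{theo:soe} and condition ($*$) of its proof.
\end{proof}

\end{document}
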